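# Crystal growth rates beyond linear response from a pinned interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interface pinning gives the kinetic coefficient of crystal growth from one equilibrium simulation, but only in linear response and under a postulated model for the order parameter. Here we show that the same simulation also determines the growth rate at finite supercooling. The ratio of driving force to growth rate is expressed as the time integral of a reweighted equilibrium correlation function. For inertial Langevin dynamics with layer periodicity, we derive the error of this formula exactly, at every driving force and spring constant. After averaging over the anchor of the spring, the error is bilinear in the errors of two weight functions. It vanishes for linear models and for every periodic one-dimensional Smoluchowski process. In general, the formula converges to the true nonlinear friction as the spring is softened, with a complete expansion in the spring constant. No separation of time scales or Markov property of the order parameter is assumed. The sampling cost is discussed.

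## I. Introduction

Models of solidification require the velocity of the solid–liquid interface as a function of the chemical potential difference $\mu_{sl}=\mu_s-\mu_l$. This relation is usually written

$$\langle\dot x_s\rangle=-M\mu_{sl}.\tag{1}$$

Near coexistence the kinetic coefficient $M$ is constant and can be extracted from equilibrium fluctuations [1,2]. Pedersen, Hummel and Dellago (PHD) [3] obtained it by interface pinning [4], in which a spring acting on an order parameter holds the interface in place. They described the fluctuations by a linear stochastic model, assumed separated time scales, and read $M$ from the slowest relaxation.

Two problems remain. First, $M$ is not constant at finite supercooling, and for a crystal growing layer by layer it can change by orders of magnitude. Second, the friction measured in a spring need not be that of the free system. It depends on the spring constant [5,6], which remains a concern for restrained simulations [7]. We address both problems with a formula for the nonlinear growth rate that uses only the pinned equilibrium trajectory of the order parameter. The work is analytical, and no simulations are reported.

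Section II recalls interface pinning. Section III introduces the microscopic model and gives the formula, its exact error and its soft-spring limit. Section IV treats two solvable systems, and Sec. V discusses assumptions, cost and related methods. The Appendix contains the analytical estimates.

## II. Interface pinning

Consider $N$ particles in a periodic box of cross section $XY$ containing a crystalline slab of density $\rho_s$. The order parameter $Q$ differs by $Q_{sl}$ between the pure phases, so the thermodynamic force on it is $F=-N\mu_{sl}/Q_{sl}$. Without a spring, $Q$ grows at a mean rate $v(F)$. We define the nonlinear friction $\gamma(F)$, which fixes $M$ by the geometric relation of Ref. [3]:

$$\gamma(F)=\frac{F}{v(F)},\qquad M=\frac{N^2}{2XY\rho_sQ_{sl}^2\,\gamma(F)}.\tag{2}$$

At coexistence, $\gamma(0)=1/v'(0)$.

Pinning adds the energy $\frac\kappa2(Q-\bar Q)^2$. We call $u=\kappa(Q-\bar Q)$ the spring force. PHD fit the tail of the autocorrelation function of $Q$ to $(k_BT/\kappa)Ae^{-t/\tau}$ and set $\gamma=A\tau\kappa$.

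Write the potential energy as $U=U_0-FQ$. Up to a constant, the pinned potential is

$$U_0+\frac\kappa2(Q-Q_c)^2,\qquad Q_c=\bar Q+F/\kappa.\tag{3}$$

The driving force only moves the centre $Q_c$ of the sampled window. At given $U_0$ and $Q_c$, the trajectory is therefore the same for every $F$, and $A\tau\kappa$ cannot register the dependence of $\gamma$ on $F$. We will recover that dependence from this one trajectory.

## III. Microscopic model

### A. Hamiltonian

We assume that adding one crystal layer is a symmetry of $U_0$ and increases $Q$ by $a$. Any potential that changes by $-Fa$ per layer has the form $U_0-FQ$, so this form is no further restriction at a given state point. Other values of $F$ correspond to applying a field conjugate to $Q$.

Specifically, let $\mathbf R=(x,\mathbf z)\in\mathbb R\times\mathbb R^{d-1}$ be mass-weighted coordinates, and let

$$U_0=\tfrac12\mathbf z^TK\mathbf z+\tilde U(\mathbf R),\qquad Q=\mathbf n\cdot\mathbf R+\tilde Q(\mathbf R),\qquad \inf\partial_xQ>0.\tag{4}$$

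Here $K$ is positive definite and $\mathbf n$ is constant. The functions $\tilde U$ and $\tilde Q$ are smooth and bounded with all their derivatives, and they have a common period in $x$, over which $Q$ increases by $a$. They need not be small. An example is the sine-Gordon model of a crystal surface [8] on any finite lattice, with $x$ proportional to the mean height. Below, "periodic" means invariant under the layer shift.

Let $\beta=1/k_BT$, and normalize $\rho_0\propto e^{-\beta(\mathbf p^2/2+U_0)}$ so that its integral over the cell $0\le Q<a$ equals $a$. Then

$$P(q)=\int\rho_0\,\delta(Q-q)$$

is positive and periodic with mean one, and $-k_BT\ln P$ is the periodic part of the free energy. With $g(y)=\sqrt{\beta\kappa/2\pi}\,e^{-\beta\kappa y^2/2}$, the pinned equilibrium density is

$$\rho_0\,g(Q-Q_c)/Z,\qquad Z=\int P(q)\,g(q-Q_c)\,dq.$$

Histograms of $Q$ covering one period thus supply $F$, $P$ and $Z$. We write $\langle\cdots\rangle$ for pinned equilibrium averages and $\langle\cdots|q\rangle$ for equilibrium averages at $Q=q$.

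### B. Langevin equations of motion

The free system obeys

$$\dot{\mathbf R}=\mathbf p,\qquad \dot{\mathbf p}=-\nabla U-\xi\mathbf p+\sqrt{2\xi/\beta}\,\boldsymbol\eta(t),\tag{5}$$

with unit white noise $\boldsymbol\eta$ and any thermostat rate $\xi>0$. The backward generators of the free and pinned dynamics are

$$L_F=L_0+F\mathcal D,\qquad \mathcal L=L_F-u\mathcal D,\qquad \mathcal D=\nabla Q\cdot\nabla_{\mathbf p}.\tag{6}$$

Folded into one cell, the free dynamics has a unique steady state. We write its density as $\rho_0m/a$ and its averages as $\langle\cdots\rangle_F$, so that $v=\langle\dot Q\rangle_F$. There is also a periodic function $\tilde\chi$ such that

$$L_F\chi=v,\qquad \chi=Q+\tilde\chi.\tag{7}$$

The function $\chi$ is the order parameter whose expected growth is exactly linear in time. The Appendix establishes these facts and the integrability used below.

### C. Formula for the growth rate

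For $F\ne0$ define

$$W(q)=\frac1{P(q)}\int_0^\infty P\!\left(q-\frac r{\beta F}\right)e^{-r}dr,\tag{8}$$

and set $W=1/P$ for $F=0$. In both cases $PW$ is the unique periodic solution with mean one of

$$\beta^{-1}(PW)'+FPW-FP=0.\tag{9}$$

We also introduce the likelihood ratio

$$\Lambda=\frac{g(Q-\bar Q)}{g(Q-Q_c)}=\exp\!\left[\frac{\beta F(F-2u)}{2\kappa}\right].$$

Our estimate of $\gamma(F)$ is

$$\boxed{\;\Gamma=\beta Z\int_0^\infty\Big\langle\Big[\frac{u\Lambda}{P(Q)}\Big](0)\;\big[uW(Q)-F\big](t)\Big\rangle\,dt.\;}\tag{10}$$

It depends only on the time series $Q(t)$. For a flat profile, $P=1$, it becomes

$$\Gamma=\beta\int_0^\infty\big\langle[u\Lambda](0)\,[u(t)-F]\big\rangle\,dt.\tag{11}$$

To evaluate it at another force from the same run, one keeps $Q_c$ fixed and sets $u=F+\kappa(Q-Q_c)$.

The factor $\Lambda$ selects fluctuations in which the spring is slack, so that the interface moves under the full force $F$. Two such fluctuations starting $\delta Q$ apart return with a time lag $\delta Q/v$, and the factor $u$ measures this lag. The next two subsections make this picture precise.

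### D. Exact error at any spring constant

It is useful to allow more general weights. We call periodic phase-space functions $w_1,w_2$ *admissible* if they are square integrable over a cell with respect to $\rho_0$ and

$$\langle w_1|q\rangle=1/P(q),\qquad\langle w_2|q\rangle=W(q).$$

For such weights, let

$$\Gamma[w_1,w_2]=Z\int_0^\infty\langle h_1(0)h_2(t)\rangle\,dt,\qquad h_1=\beta u\Lambda w_1,\quad h_2=uw_2-F.\tag{12}$$

Equation (10) is the choice $w_1=1/P(Q)$, $w_2=W(Q)$. We compare the weights with

$$w_1^*=\frac{\mathcal Dm}{\beta v},\qquad w_2^*=\gamma\,\mathcal D\chi.\tag{13}$$

For $F=0$ the first definition is replaced by $w_1^*=\Theta w_2^*$, where $\Theta$ reverses the momenta.

**Result 1.** *For every $F$, $\kappa>0$ and $\bar Q$, and all admissible weights, with $\delta w_i=w_i-w_i^*$,*

$$\Gamma[w_1,w_2]=\gamma(F)+\omega(\bar Q)+\beta Z\int_0^\infty\big\langle[u\Lambda\,\delta w_1](0)\,[u\,\delta w_2](t)\big\rangle\,dt.\tag{14}$$

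*The function $\omega$ is periodic, has zero mean, and satisfies*

$$|\omega|\le C\sum_{j\ge1}j\,e^{-2\pi^2j^2/\beta\kappa a^2},\tag{15}$$

*with $C$ independent of $\kappa$ and $\bar Q$.*

The term $\omega$ is exponentially small when the window is wider than a layer. For stiffer springs it is removed by averaging the anchor over one period. The estimate is then exact whenever *either* weight is exact.

The derivation has four steps.

*Zero means.* Since $\beta u\Lambda\,g(Q-Q_c)=-g'(Q-\bar Q)$, we have $Z\langle h_1\rangle=-\int g'=0$. Integration by parts gives

$$Z\langle h_2\rangle=\int g(q-Q_c)\Big\{\beta^{-1}\big(P\langle w_2|q\rangle\big)'+FP\langle w_2|q\rangle-FP\Big\}dq,\tag{16}$$

which vanishes by Eq. (9). The pinned dynamics relaxes exponentially, so Eq. (12) converges. It equals $Z\langle h_1\phi\rangle$ if $h_2=-\mathcal L\phi$. It equals $Z\langle\phi h_2\rangle$ if $h_1=-\mathcal L^*\phi$, where $\mathcal L^*=\Theta\mathcal L\Theta$ is the adjoint in the pinned ensemble.

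*The second weight.* Equations (6) and (7) give

$$uw_2^*-F=-\gamma\mathcal L\chi.\tag{17}$$

The right side has zero mean for every $Q_c$. Gaussian convolution is injective on periodic distributions, so the braces in Eq. (16) vanish for $w_2^*$. For $F\ne0$ this forces $\langle w_2^*|q\rangle=W$. For $F=0$ it makes $P\langle w_2^*|q\rangle$ constant, and the constant is $\gamma\langle\mathcal D\chi\rangle_0=1$ by Eq. (A3). Thus $w_2^*$ is admissible, and

$$\Gamma[w_1,w_2^*]=-\gamma\int\rho_0\,g'(Q-\bar Q)\,w_1(Q+\tilde\chi)=\gamma-\gamma\int g'(q-\bar Q)\,P\langle w_1\tilde\chi|q\rangle\,dq.\tag{18}$$

Here we used $P\langle w_1|q\rangle=1$ and $\int g'(q-\bar Q)\,q\,dq=-1$.

*The first weight.* Let $F\ne0$. Integration by parts in $\mathbf p$ gives

$$P\langle\mathcal Dm|q\rangle=\beta\int\rho_0m\,\dot Q\,\delta(Q-q)=\beta v,$$

because the steady flux is the same through every level of $Q$. Hence $w_1^*$ is admissible.

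The stationary Fokker–Planck equation reads $\Theta L_F\Theta(me^{-\beta FQ})=0$. Since $\Lambda\propto e^{-\beta FQ}$ and $\mathcal L^*=\Theta L_F\Theta+u\mathcal D$, we find

$$\beta u\Lambda w_1^*=\mathcal L^*(m\Lambda/v).$$

Therefore

$$\begin{aligned}\Gamma[w_1^*,w_2]&=-\frac1v\int\rho_0\,g(Q-\bar Q)\,m\,(uw_2-F)\\&=\gamma\int g(q-\bar Q)\,P\langle m|q\rangle\,dq+\frac1{\beta v}\int g'(q-\bar Q)\,P\langle mw_2|q\rangle\,dq.\end{aligned}\tag{19}$$

The periodic function $P\langle m|q\rangle$ has mean one.

For $F=0$, the weight $w_1^*$ is admissible because $W=1/P$. Applying $\Theta$ to Eq. (17) gives $\beta uw_1^*=-\mathcal L^*(\beta\gamma\Theta\chi)$. Then $\Gamma[w_1^*,w_2]$ is given by Eq. (18) with $w_1\tilde\chi$ replaced by $w_2\Theta\tilde\chi$.

*Combining the two.* Equations (18) and (19) both equal $\gamma$ plus convolutions of $g$ or $g'$ with periodic functions. These functions do not depend on $\kappa$ or $\bar Q$ and can be taken to have zero mean. Convolution with $g$ multiplies the $j$th Fourier mode by $e^{-2\pi^2j^2/\beta\kappa a^2}$, which gives the bound (15). Finally, $\Gamma$ is affine in each weight, so

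$$\Gamma[w_1,w_2]-\Gamma[w_1,w_2^*]-\Gamma[w_1^*,w_2]+\Gamma[w_1^*,w_2^*]$$

equals the integral in Eq. (14). This proves Result 1.

The weights can be refined from the same data. Add to each weight a linear combination of periodic observables with zero conditional mean. The anchor-averaged estimate takes the form

$$\Gamma_0+\boldsymbol\alpha_1\cdot\mathbf g_1+\mathbf g_2\cdot\boldsymbol\alpha_2+\boldsymbol\alpha_1^TG\boldsymbol\alpha_2,$$

where $\mathbf g_1$, $\mathbf g_2$ and $G$ are equilibrium correlation integrals. If $G$ is invertible, its stationary value is

$$\Gamma_{\rm st}=\Gamma_0-\mathbf g_2^TG^{-1}\mathbf g_1.\tag{20}$$

Suppose the family contains $w_2^*$, with unknown coefficients $\boldsymbol\alpha_2^*$. By Result 1 the estimate at $\boldsymbol\alpha_2^*$ equals $\gamma$ for every $\boldsymbol\alpha_1$. Hence $\boldsymbol\alpha_2^*=-G^{-1}\mathbf g_1$ and $\Gamma_{\rm st}=\gamma(F)$. The same holds if the family contains $w_1^*$.

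### E. Soft springs

The explicit formula converges without any knowledge of the exact weights.

**Result 2.** *For every system of the form (4), every force $F$ and every integer $n\ge1$, Eq. (10) satisfies*

$$\Gamma=\frac F{v(F)}+\sum_{k=1}^{n-1}\gamma_k(F)\,\kappa^k+O(\kappa^n)\qquad(\kappa\to0).\tag{21}$$

*At $F=0$ the first term is $1/v'(0)$. The coefficients do not depend on the anchor, and the error is uniform in it.*

The proof is in the Appendix. One equilibrium run therefore gives the growth rate at finite $F$ with bias $O(\kappa)$. Polynomial extrapolation from runs at $\kappa,2\kappa,\dots,n\kappa$ reduces the bias to $O(\kappa^n)$. The case $F=0$ gives the linear kinetic coefficient without a reduced model.

## IV. Solvable systems

### A. Linear models

In the PHD model, $Q=s+\varphi$. The variable $\varphi$ is a damped oscillator, and $s$ counts crystalline particles and obeys $\gamma_0\dot s=F-u+\text{noise}$. Here $P=1$ and $v=F/\gamma_0$.

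For a given initial state, this equation shows that the time integral of the mean of $u(t)-F$ is $\gamma_0[s(0)-\langle s\rangle]$. In the pinned ensemble $\varphi$ and $Q$ are independent, so Eq. (11) gives

$$\Gamma=\gamma_0\beta\langle u\Lambda Q\rangle=\gamma_0.$$

This holds for all $F$, $\kappa$ and oscillator parameters, with no separation of time scales. Equation (11) is likewise exact for every system (4) with $\tilde U=\tilde Q=0$, since $\chi$ is then linear and $w_2^*=1$.

### B. Layer-by-layer growth

Let $Q$ be a Smoluchowski process with an arbitrary smooth periodic profile $P$ and positive periodic friction $\gamma_0(Q)$. Then

$$L_F\psi=\frac{e^{-\beta FQ}}{\beta P}\left(\frac{Pe^{\beta FQ}}{\gamma_0}\psi'\right)',\qquad\mathcal D=\gamma_0^{-1}\partial_Q.$$

Equations (16)–(18) apply unchanged, since they use only the Boltzmann distribution and $\mathcal L=L_F-u\mathcal D$. By Eq. (9), $\chi'=\gamma_0W/\gamma$ solves Eq. (7), so $w_2^*=W(Q)$. The condition $\chi(q+a)=\chi(q)+a$ gives Stratonovich's result [9],

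$$\gamma(F)=\frac1a\int_0^a\gamma_0(q)W(q)\,dq.$$

The anchor average of Eq. (10) thus equals $\gamma(F)$ for every spring constant, barrier height and driving force.

For comparison, take constant $\gamma_0$ and the free energy $-E\cos(2\pi Q/a)$. Then $\gamma(0)=\gamma_0I_0(\beta E)^2$ [10], where $I_0$ is a modified Bessel function, while $\gamma(F)\to\gamma_0$ at large $F$. By Eq. (3), $A\tau\kappa$ is the same number for all $F$ at given $Q_c$. Its worst-case error over $F$ is therefore at least a factor

$$I_0(\beta E)\sim\frac{e^{\beta E}}{\sqrt{2\pi\beta E}},$$

whichever spring constant is used.

## V. Discussion

### A. Dependence on the model

Layer periodicity is an idealization of a thick crystalline slab. It is weaker than the PHD assumption of invariance under arbitrary shifts of $s$. We make no assumption that $Q$ is Gaussian, overdamped or Markovian.

The proofs cover the smooth systems (4) with a Langevin thermostat. They do not cover singular pair potentials or deterministic thermostats, and their constants may depend on system size. At fixed $\kappa$, Eq. (10) generally retains the error displayed in Eq. (14).

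### B. Sampling cost

For a flat profile, $\langle\Lambda^2\rangle=e^{\beta F^2/\kappa}$. Reweighting is therefore mild for $|F|\lesssim\sqrt{\kappa k_BT}$. The Lennard-Jones melting runs of Ref. [3] have $|F|\approx3.9\varepsilon$ and $k_BT=0.8\varepsilon$, so this condition requires $\kappa\gtrsim20\varepsilon$. For such stiff springs, accuracy rests on Result 1 and the refinement (20).

At fixed $F\ne0$, the limit in Result 2 involves exponentially rare fluctuations of the equilibrium trajectory. They can be prepared directly, because the pinned density multiplied by $Z\Lambda$ is $\rho_0g(Q-\bar Q)$. One equilibrates in the window centred on $\bar Q$, moves the anchor by $F/\kappa$, and follows the relaxation. This samples the same $\Gamma$ without an exponential weight, although the trajectories are then no longer stationary.

### C. Other techniques

For $F=0$ and $P=1$, Eq. (11) reduces to $\beta\kappa^2\int_0^\infty\langle\Delta Q(0)\Delta Q(t)\rangle dt$. This is the known estimator of Woolf and Roux [11] in Hummer's form [12]. The PHD expression keeps its slowest exponential. These estimators, like those of Refs. [1,2], give a linear friction.

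Harsha et al. [13] obtain the velocity-dependent drag in a plasma from linear fluctuations of the undriven bath. Our results place no linearity condition on the hidden coordinates. Transient time correlation functions [14] give exact nonlinear response but require driven trajectories. Girsanov reweighting [15] needs a weight accumulated along each path, whereas $\Lambda$ depends on a single value of $Q$.

Several ingredients are established ideas. Errors bilinear in two trial functions occur in Schwinger's variational principle [16] and in doubly robust estimation of steady-state averages [17]. The picture in Sec. III C is Onsager regression applied to a large fluctuation, and the Appendix uses a standard two-scale ansatz [18]. To our knowledge, Eq. (10) at finite force, the identity (14) and the expansion (21) are new.

### D. Latent heat

The rate $v(F)$ is that of the thermostatted dynamics (5). It includes any slowing caused by latent heat that the thermostat has not yet removed. Separating this contribution from the attachment kinetics requires a further analysis [19].

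## Appendix: Analysis of the microscopic model

The constants $c,C>0$ may change from line to line. They depend on the model, on $F$ and on the expansion order, but not on $Q_c$ or on $\kappa\le1$.

### 1. The free dynamics

Let $\mathbf y$ be the phase point folded into one cell, and let $f$ be a constant force. For small $\epsilon>0$, the form

$$\mathcal E=\tfrac12\mathbf p^2+\tfrac12\mathbf z^TK\mathbf z+\epsilon\,\mathbf z\cdot\mathbf p_z$$

is positive definite in $(\mathbf z,\mathbf p)$. The forces are linear up to bounded terms, so $L_f\mathcal E\le-c\mathcal E+C(1+f^2)$. Also $|\nabla_{\mathbf p}\mathcal E|^2\le C\mathcal E$. For $V_l=(1+\mathcal E)^l$ this gives

$$L_fV_l\le-cV_l+C(1+f^{2l}).\tag{A1}$$

At fixed $f$, the function $e^{\delta\mathcal E}$ is likewise a Lyapunov function for small $\delta$.

Langevin dynamics is hypoelliptic and controllable. Harris' theorem [20] then gives a unique steady state with a Gaussian moment. It also gives exponential convergence in the space $\mathcal B_l$ with norm $\sup|\psi|/V_l$. Thus $-L_f\psi=b$ is solvable in $\mathcal B_l$ whenever $b\in\mathcal B_l$ and $\langle b\rangle_f=0$. Taking $b=\dot Q-v$ yields $\tilde\chi$.

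*Analyticity.* By Girsanov's theorem, changing $f$ by $\delta f$ multiplies path probabilities by $\exp(\delta f\,J_t-\delta f^2[J]_t/2)$. Here $J_t$ is a martingale with $[J]_t\le Ct$, because $\nabla Q$ is bounded. The Cauchy–Schwarz inequality and Eq. (A1) show that $e^{tL_f}$ is analytic in $f$ as an operator on $\mathcal B_l$.

The eigenvalue 1 of $e^{L_f}$ is simple and isolated. Its projector $\Pi_f=\langle\cdot\rangle_f$ is therefore analytic, and so is the solution operator

$$(-L_f)^{-1}=(1-e^{L_f}+\Pi_f)^{-1}\int_0^1e^{tL_f}(1-\Pi_f)\,dt.\tag{A2}$$

*Square integrability.* Compare with the linear dynamics obtained by dropping $\tilde U$ and $f$. Its transition kernel is Gaussian, wrapped in $x$. For any $\delta>0$ and sufficiently large $t$, the density of this kernel relative to its Gibbs measure has $L^4$ norm at most $Ce^{\delta\mathcal E(\mathbf y)}$.

Girsanov's theorem and Hölder's inequality give, for $\psi\ge0$,

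$$e^{tL_f}\psi\le C\big(e^{tL_{\rm lin}}\psi^{3/2}\big)^{2/3}\le Ce^{\delta\mathcal E}\|\psi\|_2.$$

The linear Gibbs measure is comparable to $\rho_0$ on the cell. Averaging over the steady state thus gives $\langle\psi\rangle_f\le C\|\psi\|_2$, so $m\in L^2(\rho_0)$.

Now test the equations for $\psi=m$ and $\psi=\tilde\chi$ against $\psi$ itself, using cutoffs that depend only on $\mathbf p^2/2+U_0$. The Hamiltonian part drops out, leaving

$$\|\nabla_{\mathbf p}\psi\|_2^2\le C(1+\|\psi\|_2)(1+\|\nabla_{\mathbf p}\psi\|_2).$$

Hence $w_1^*$ and $w_2^*$ are square integrable.

*Zeros of the velocity.* Testing the stationary equation against $\ln m$ gives the entropy balance

$$fv(f)=\xi\beta^{-2}\langle|\nabla_{\mathbf p}\ln m|^2\rangle_f.$$

If this vanishes, $m$ is independent of $\mathbf p$. Stationarity then gives $m\propto e^{\beta fQ}$, which is periodic only for $f=0$. At $f=0$, the Einstein relation [21] reads

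$$v'(0)=\beta\langle\dot Q\tilde\chi\rangle_0=\langle\mathcal D\chi\rangle_0=\xi\langle|\nabla_{\mathbf p}\chi|^2\rangle_0.\tag{A3}$$

This is positive, since otherwise $L_0\chi=\mathbf p\cdot\nabla\chi=0$ would make $\chi$ constant. Thus $v$ is analytic, with a simple zero at $f=0$ and no other real zero.

### 2. Relaxation of the pinned system

We use Theorem 1 of Cao, Lu and Wang [22] in the following form. Suppose a potential $\mathcal U$ on $\mathbb R^d$ obeys $|\nabla^2\mathcal U|\le C_0(1+|\nabla\mathcal U|)$. Suppose its Gibbs measure has a Poincaré inequality with gap $\lambda$, and $H^1$ embeds compactly in $L^2$. Then Langevin dynamics relaxes in $L^2$ as $Ce^{-\nu t}$ with $\nu\ge c\lambda/(1+\lambda)$, where $c,C$ depend only on $C_0,d,\beta,\xi$.

Let $\mathcal U$ be the potential (3), and from now on put $f=\kappa(Q_c-Q)=F-u$. The Hessian of $\mathcal U$ is bounded by $C(1+|f|)$. Moreover $\partial_x\mathcal U=\partial_x\tilde U-f\partial_xQ$ gives $|f|\le C(1+|\nabla\mathcal U|)$, so the Hessian condition holds.

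The map $(x,\mathbf z)\mapsto(Q,\mathbf z)$ is bi-Lipschitz. In the new coordinates, the Gibbs density lies between constant multiples of a Gaussian with variance $1/\beta\kappa$ in $Q$ and fixed covariance in $\mathbf z$. This gives compactness and $\lambda\ge c\kappa$. In the pinned ensemble, therefore,

$$\|e^{t\mathcal L}h-\langle h\rangle\|_2\le Ce^{-c\kappa t}\|h\|_2.\tag{A4}$$

The same argument gives exponential relaxation for each fixed $\kappa>1$.

For smooth potentials, the closure of the Langevin generator on test functions is maximally dissipative [23]. Hence $\phi$ belongs to its domain whenever $\phi$ and the distribution $\mathcal L\phi$ are in $L^2$, and likewise for $\mathcal L^*$. This justifies the use of $\chi$ and $m\Lambda$ in Sec. III D.

### 3. Expansion in the spring constant

On functions of $\mathbf y$ and $f$, the pinned generator is

$$\mathcal L=L_f-\kappa\dot Q\,\partial_f.$$

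Start from $b_0=h_2=(F-f)W(Q)-F$, and define recursively

$$\begin{aligned}e_k&=\langle b_k(\cdot,0)\rangle_0,&\Phi_k'(f)&=\frac{\langle b_k(\cdot,f)\rangle_f-e_k}{v(f)},\\ \psi_k&=(-L_f)^{-1}\big(b_k-e_k-\dot Q\Phi_k'\big),&b_{k+1}&=-\dot Q\,\partial_f\psi_k.\end{aligned}\tag{A5}$$

The numerator of $\Phi_k'$ vanishes at the only zero of $v$. The source for $\psi_k$ has zero steady-state mean by construction. By Appendix 1, all these functions are analytic in $f$, each with values in some $\mathcal B_l$. Local power series in $f$ also justify the chain rule used for $\mathcal L$.

For $\phi_n=\sum_{k=0}^n\kappa^k(\Phi_k/\kappa+\psi_k)$ the terms telescope:

$$-\mathcal L\phi_n=h_2-\kappa^{n+1}b_{n+1}-e,\qquad e=\sum_{k=0}^n\kappa^ke_k.$$

Let $\theta(f)$ be smooth and compactly supported, with $\theta=1$ for $|f|\le f_*=2|F|+1$. Then

$$h_2=-\mathcal L(\theta\phi_n)+e+r_1+r_2,$$

where

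$$r_1=\kappa^{n+1}\theta b_{n+1},\qquad r_2=(1-\theta)(h_2-e)-\kappa\dot Q\theta'\phi_n.$$

Since $\langle h_1\rangle=0$,

$$\Gamma=Z\langle h_1\theta\phi_n\rangle+Z\int_0^\infty\langle h_1(0)\,(r_1+r_2)(t)\rangle\,dt.\tag{A6}$$

Put $\Psi(q,f)=\theta(f)\langle\phi_n(\cdot,f)|q\rangle$, which is periodic in $q$. The first term of Eq. (A6) is

$$-\int g'(y)\,\Psi(\bar Q+y,\,F-\kappa y)\,dy.$$

Expand $\Psi$ in Fourier modes $\hat\Psi_j(f)$ of its first argument. Each $y$ derivative of $g'(y)\hat\Psi_j(F-\kappa y)$ gains a factor $\sqrt\kappa$ in the $L^1$ bound. Repeated integration by parts therefore makes the sum over $j\ne0$ smaller than any power of $\kappa$.

One integration by parts turns the $j=0$ term into

$$-\sum_{k=0}^n\kappa^k\;\mathbb E\Big[\big(\theta\Phi_k+\kappa\theta\langle\psi_k\rangle_0\big)'(F+\zeta)\Big],\tag{A7}$$

where $\zeta$ is a centred Gaussian of variance $\kappa/\beta$. Taylor expansion in $\zeta$ gives integer powers of $\kappa$, with coefficients independent of the anchor.

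The leading coefficient is $-\Phi_0'(F)$. Since $\langle W\rangle_0=1$, we have $e_0=0$ and

$$-\Phi_0'(f)=\frac{F-(F-f)\langle W\rangle_f}{v(f)}.$$

At $f=F\ne0$ this equals $F/v(F)$. For $F=0$ it tends to $1/v'(0)$ as $f\to0$.

### 4. Bounds on the remainders

In the pinned ensemble, the density of $f$ is comparable to a centred Gaussian of variance $\kappa/\beta$. The conditional moments of $V_l$ at given $Q$ are bounded. Gaussian integration gives

$$\|h_1\|_r\le Ce^{(r-1)\beta F^2/2\kappa}\quad(1\le r\le2),\qquad\|f^{2l}\|_r\le C(\kappa r)^l\quad(r\ge1).\tag{A8}$$

The remainder $r_2$ vanishes for $|f|\le f_*$ and grows polynomially. Thus $\|r_2\|_2\le Ce^{-\beta f_*^2/5\kappa}$. Since $f_*^2/5-F^2/2\ge1/5$, Eqs. (A4) and (A8) bound its contribution to Eq. (A6) by $C\kappa^{-1}e^{-\beta/5\kappa}$.

The other remainder obeys $|r_1|\le C\kappa^{n+1}V_l$ for some $l$. Equation (A1), applied along the pinned trajectory, gives

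$$\langle|h_1(0)|V_l(t)\rangle\le\langle|h_1|V_l\rangle+C\int_0^te^{-c(t-t')}\big\langle|h_1(0)|\,[1+f^{2l}(t')]\big\rangle\,dt'.$$

The first term is bounded. By stationarity, Hölder's inequality and Eq. (A8),

$$\langle|h_1(0)|f^{2l}(t')\rangle\le\|h_1\|_{1+\kappa}\,\|f^{2l}\|_{1+1/\kappa}\le C.$$

Hence $|\langle h_1(0)r_1(t)\rangle|\le C\kappa^{n+1}$ for all $t$.

Times up to $C_1\kappa^{-2}$ therefore contribute $O(\kappa^{n-1})$. For later times, Eqs. (A4) and (A8) bound the integrand by $Ce^{\beta F^2/2\kappa-c\kappa t}$. Its integral is exponentially small once $C_1>\beta F^2/2c$.

Thus $\Gamma$ equals the expression (A7) up to $O(\kappa^{n-1})$, uniformly in the anchor. Since $n$ is arbitrary, Result 2 follows.
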